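# Goursat transforms and Isothermic spheres: An Approximation Theorem

Claude

*Autonomous unpublished manuscript*

**Summary.** The Weierstrass representation produces a minimal surface from a plane by one Möbius transformation and one Christoffel transformation. We prove that these two operations, when repeated, produce every isothermic surface up to an arbitrarily small error. More precisely, on a convex domain of conformal curvature line coordinates, and in any codimension, the Goursat class of each isothermic surface is $C^\infty$-dense in the space of all isothermic surfaces. The same holds for iterated Darboux transforms. As a consequence, every smooth isothermic surface over such a domain is a limit of pieces of closed, rationally parametrized isothermic spheres.

## 1. Introduction

A minimal surface in $\mathbb R^3$ is obtained from holomorphic data by one integration. Hertrich-Jeromin [15] has read this classical fact as a statement about isothermic surfaces: a conformally parametrized plane is moved onto the sphere by a Möbius transformation, and the minimal surface is the Christoffel transform of the result. Both operations make sense for any isothermic surface, and combining them gives the Goursat transformation of [15]. The construction can therefore be repeated,
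$$f\ \mapsto\ \big((f+a)^{-1}\big)^*,$$
with a new constant vector $a$ at each step. It needs only algebra and quadratures. How far does it reach?

The same question can be asked of the transformation of Darboux [9] and Bianchi [2]. In both cases a step adds finitely many constants, whereas the general isothermic surface depends on arbitrary functions and need not be analytic. The modern theory treats isothermic surfaces as an integrable system [8], namely as curved flats [11] in the space of point pairs [6], [15], in any codimension [5], [18]. Darboux transformations become dressing actions of loops [5], in the sense of [20]. Their iterates have been studied in [7] and, for minimal surfaces, in [19]. As far as we know, it has not been determined which surfaces can be approached in this way.

Results of this kind exist for other equations. Geroch [13] conjectured that two non-commuting finite dimensional symmetry groups generate essentially all stationary axisymmetric vacuum space-times, and Hauser and Ernst [14] proved a version of this for solutions that are regular on the axis. Ganzha [12] proved local completeness results for the Moutard and Ribaucour transformations.

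We show that *all* isothermic surfaces can be approached, starting from *any* one of them. Let $f,g$ be smooth isothermic surfaces in $\mathbb R^n$, $n\ge3$, in conformal curvature line coordinates on the same convex domain. Then, on compact sets and with all derivatives,

- $f$ is a limit of surfaces obtained from $g$ by Möbius and Christoffel transformations (Theorem 1);
- $f$ is a limit of Möbius images of iterated Darboux transforms of $g$ (Theorem 2);
- $f$ is a limit of pieces of closed rational isothermic spheres (Theorem 3).

The last statement contrasts with two familiar facts: spheres of constant mean curvature in $\mathbb R^3$ are round, and Willmore spheres in $S^3$ come from minimal surfaces [4]. For isothermic spheres no local restriction of this kind is possible.

The proof compares two curved flats on a large circle in the plane of the spectral parameter. It uses three known ideas: formal diagonalization [10], the choice of a separate base point for each exponential [1], and the density of polynomial loops [17]. We prove the versions we need.

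The theorems concern convex coordinate domains. We do not treat zeros of the polarization, and we do not approximate closed surfaces globally. Some hypothesis on the domain is necessary, as an example in Section 5 shows.

## 2. Christoffel pairs and their frames

Let $n\geq3$. We multiply vectors of $\mathbb R^n$ in the Clifford algebra, $vw+wv=-2\langle v,w\rangle$, so that $v^{-1}=-v/|v|^2$. Throughout, $U\subset\mathbb R^2$ is open and convex, with points $z=(x,y)$, and $K\subset U$ is compact and convex with $0$ in its interior. Every compact subset of $U$ lies in such a $K$.

**Definition.** *A smooth immersion $f:U\to\mathbb R^n$ is an isothermic net if $|f_x|=|f_y|$, $f_x\perp f_y$, and $f_{xy}$ is tangent to $f$.*

This condition is Möbius invariant, so it also makes sense for maps into $S^n=\mathbb R^n\cup\{\infty\}$. With $|f_x|=e^u$ we have $f_{xy}=u_yf_x+u_xf_y$, which shows that
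$$df^*:=f_x^{-1}dx-f_y^{-1}dy \tag{1}$$
is closed. Any primitive $f^*$ is a *Christoffel transform* of $f$. It is again an isothermic net, $f$ is a Christoffel transform of $f^*$, and $df\wedge df^*=df^*\wedge df=0$.

**Definition.** *The Goursat class of an isothermic net $f:U\to\mathbb R^n$ consists of the nets obtained from $f$ in finitely many steps. Each step is either a Christoffel transformation or a Möbius transformation that sends no point of the current net to $\infty$.*

The Lie algebra of the Möbius group is $\mathfrak g=\mathfrak k\oplus\mathfrak p$, where
$$\mathfrak k=\left\{\begin{pmatrix}B+r&0\\0&B-r\end{pmatrix}\right\},\qquad \mathfrak p=\left\{\begin{pmatrix}0&v\\w&0\end{pmatrix}\right\},$$
with $B$ a bivector, $r\in\mathbb R$ and $v,w\in\mathbb R^n$ (cf. [5]). One checks that $[\mathfrak p,\mathfrak p]=\mathfrak k$ and $[\mathfrak k,\mathfrak p]=\mathfrak p$.

Let $\mathcal M$ be the complexified algebra of $2\times2$ Clifford matrices, and let $G\subset\mathcal M$ be the connected Lie group with Lie algebra $\mathfrak g^{\mathbb C}$. Put $\tau=\operatorname{diag}(1,-1)$. We call an $\mathcal M$-valued function of $\lambda$ *twisted* if
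$$X(-\lambda)=\tau X(\lambda)\tau\qquad\text{and}\qquad X(\bar\lambda)=\overline{X(\lambda)}. \tag{2}$$

Given an isothermic net, put
$$\phi=\begin{pmatrix}0&df^*\\df&0\end{pmatrix}.$$
Then $d\phi=0$ and $\phi\wedge\phi=0$, so $d+\lambda\phi$ is flat for all $\lambda\in\mathbb C$. This is the family of curved flats of [6], [15].

**Definition.** *A frame of $f$ is a smooth map $E:U\times\mathbb C\to G$, entire and twisted in $\lambda$, with $E^{-1}dE=\lambda\phi$ and $E|_{\lambda=0}=1$, such that*
$$E=1+\lambda\begin{pmatrix}0&f^*\\f&0\end{pmatrix}+O(\lambda^2) \tag{3}$$
*for some Christoffel transform $f^*$.*

With the notation
$$P_+(v)=\begin{pmatrix}1&v\\0&1\end{pmatrix},\qquad P_-(v)=\begin{pmatrix}1&0\\v&1\end{pmatrix},$$
the initial value $P_-(\lambda f(0))$ at $z=0$ defines a frame. We call it the *standard* frame. Frames will now be used to describe

## 3. Goursat transformations

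as the action of polynomial loops. We call $P_\pm(\lambda b)$ and $P_\pm(b/\lambda)$, $b\in\mathbb R^n$, the *elementary loops*.

By (3), multiplying $E$ from the left by $P_-(\lambda b)$ translates $f$, and multiplying by $P_+(\lambda b)$ translates $f^*$.

Next consider $P_+(b/\lambda)$, $b\ne0$, and assume that $f$ omits the point $-b^{-1}$. Then $1+bf$ and $1+fb$ are invertible, and $\tilde f=f(1+bf)^{-1}$ is a Möbius image of $f$. Put
$$\nu=P_-(-\lambda f)\,P_+(-b/\lambda)\,P_-(\lambda\tilde f)=\begin{pmatrix}(1+bf)^{-1}&-b/\lambda\\0&1+fb\end{pmatrix}$$
and $\tilde E=P_+(b/\lambda)\,E\,\nu$. By (2) and (3), $E=\begin{pmatrix}A&\lambda B\\\lambda C&D\end{pmatrix}$, where $A,B,C,D$ are entire in $\lambda^2$ and take the values $1,f^*,f,1$ at $\lambda=0$. Thus
$$\tilde E=\begin{pmatrix}(A+bC)(1+bf)^{-1}&\lambda^{-1}\big[(bD+\lambda^2B)(1+fb)-(A+bC)b\big]\\ \lambda C(1+bf)^{-1}&D(1+fb)-Cb\end{pmatrix}.$$
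The square bracket is even in $\lambda$ and vanishes at $\lambda=0$. So $\tilde E$ is entire, twisted and $G$-valued, and equals $1$ at $\lambda=0$. Its linear coefficient therefore lies in $\mathfrak p$, and the lower left entry of this coefficient is $\tilde f$. Moreover,
$$\tilde E^{-1}d\tilde E=\nu^{-1}(\lambda\phi\,\nu+d\nu)=\lambda\begin{pmatrix}0&(1+bf)\,df^*(1+fb)\\(1+fb)^{-1}df\,(1+bf)^{-1}&0\end{pmatrix}.$$
The entries are $d\tilde f^*$ and $d\tilde f$, as in the Goursat transformation of [15]. Hence $\tilde E$ is a frame of $\tilde f$.

Exchanging the roles of $f$ and $f^*$, we see that $P_-(b/\lambda)$ applies the same Möbius transformation to $f^*$ and replaces $f$ by a Christoffel transform of the result.

Since $n\ge3$, the image of a net is a null set. So almost every $b$ is admissible in each of these *elementary steps*. Treating the factors of a product one after the other, we obtain

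**Lemma 1.** *Let $E$ be a frame of $g$ and $\gamma$ a product of elementary loops. After an arbitrarily small change of the vectors $b$ in its factors, there is a net in the Goursat class of $g$ with frame $\gamma E\nu$, where $\nu$ is smooth on $U$ and polynomial in $1/\lambda$. If the Taylor coefficients of $E$ at $\lambda=0$ are rational functions of $(x,y)$, then so are those of $\gamma E\nu$.*

Now fix $\rho>0$ and consider the real Banach algebra of continuous twisted maps $\{|\lambda|=\rho\}\to\mathcal M$, with the supremum norm. Let $\Gamma$ be the closure, in its group of units, of the group generated by the elementary loops. By Trotter's product and commutator formulas,
$$\mathfrak l=\{X\mid e^{tX}\in\Gamma\ \text{for all }t\in\mathbb R\}$$
is a closed real Lie algebra.

It contains $\lambda^{\pm1}\mathfrak p$. Taking brackets, it contains $\lambda^j\mathfrak k$ for all even $j$ and $\lambda^j\mathfrak p$ for all odd $j$. By Fejér's theorem it contains every continuous twisted $\mathfrak g^{\mathbb C}$-valued loop. Since the solution of a linear differential equation is a limit of products of exponentials, we have

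**Lemma 2.** *Let $\xi:[0,1]\times\{|\lambda|=\rho\}\to\mathfrak g^{\mathbb C}$ be continuous and twisted, and let $\partial_s\gamma=\xi\gamma$, $\gamma|_{s=0}=1$. Then $\gamma|_{s=1}$ is a uniform limit of products of elementary loops.*

## 4. Large values of the spectral parameter

Any two isothermic nets on $U$ can be joined by a smooth path of isothermic nets. Indeed,
$$f(0)+\frac{f(sz)-f(0)}{s},\qquad s\in[0,1],$$
is such a path from $f$ to a conformal affine map. These affine maps form a connected manifold because $n\geq 3$. We reparametrize the pieces so that they fit together smoothly.

Fix such a path $f_s$, $s\in[0,1]$, with standard frames $E=E_s$. A dot denotes $\partial_s$. Below, $C$ stands for constants that may depend on the path, on $K$ and on the integers $k,N$, but not on $s$ or $\lambda$. Norms $\|\cdot\|$ and $\|\cdot\|_{C^k}$ are taken over $K$.

We first make $\phi$ constant. Choose a smooth map $R:[0,1]\times U\to Spin(n)$ with $Re_1R^{-1}=e^{-u}f_x$ and $Re_2R^{-1}=e^{-u}f_y$. Put $h=\operatorname{diag}(e^{-u/2}R,\,e^{u/2}R)$. Then $\phi=h\,a\,h^{-1}$, where
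$$a=a_1dx+a_2dy,\qquad a_1=\begin{pmatrix}0&e_1^{-1}\\e_1&0\end{pmatrix},\quad a_2=\begin{pmatrix}0&-e_2^{-1}\\e_2&0\end{pmatrix}.$$
The map $F=Eh$ satisfies $F^{-1}dF=\lambda a+\kappa$ with $\kappa=h^{-1}dh$. Flatness for all $\lambda$ gives
$$[a\wedge\kappa]=0,\qquad d\kappa+\kappa\wedge\kappa=0. \tag{4}$$

The matrices $a_1,a_2$ commute, and $a_1^2=1$, $a_2^2=-1$. Hence $\mathfrak g^{\mathbb C}=\bigoplus_\alpha\mathfrak g_\alpha$, where the $\alpha$ are constant complex 1-forms and $[a,X]=\alpha X$ for $X\in\mathfrak g_\alpha$. Write $\mathfrak c$ for the summand with $\alpha=0$ and $\mathfrak m$ for the sum of the others. We use two facts.

(i) If a 1-form $\theta$ satisfies $[a\wedge\theta]=0$, then $\theta=\theta^0+[a,\beta]$, with a $\mathfrak c$-valued form $\theta^0$ and a unique $\mathfrak m$-valued function $\beta$. Indeed, $\alpha\wedge\theta_\alpha=0$ makes $\theta_\alpha$ a multiple of $\alpha$ when $\alpha\neq0$.

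(ii) The 2-form $\big[[a,\beta]\wedge[a,\beta']\big]$ has no $\mathfrak c$-component, because $\alpha\wedge(-\alpha)=0$.

By (4), (i) and (ii), the $\mathfrak c$-component $\kappa^0$ of $\kappa$ satisfies $d\kappa^0+\kappa^0\wedge\kappa^0=0$. So we can solve $d\ell=-\kappa^0\ell$, $\ell|_{z=0}=1$, in the connected group with Lie algebra $\mathfrak c$. Replacing $h$ by $h\ell$ preserves $a$ and removes $\kappa^0$. From now on,
$$\kappa=[a,\beta],\qquad \beta:[0,1]\times U\to\mathfrak m. \tag{5}$$

Let $\nabla X=dX+[\lambda a+\kappa,X]$. This connection is flat, and its parallel sections are the maps $F^{-1}\xi F$ with constant $\xi\in\mathfrak g^{\mathbb C}$. The variation $\Omega=F^{-1}\dot F$ satisfies $\nabla\Omega=\dot\kappa$.

We solve this equation formally at $\lambda=\infty$. Suppose that
$$\nabla(\Omega-\eta_N)=\lambda^{-N}\theta_N, \tag{6}$$
where $\eta_N$ is a polynomial in $1/\lambda$ and $\theta_N$ does not depend on $\lambda$. This holds for $N=0$ with $\eta_0=0$. Since $\nabla$ is flat for every $\lambda$,
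$$[a\wedge\theta_N]=0,\qquad d\theta_N+[\kappa\wedge\theta_N]=0.$$
By (i), $\theta_N=\theta^0+[a,\beta']$. By (5) and (ii), the $\mathfrak c$-component of the second equation is $d\theta^0=0$. So $\theta^0=dc$ for a $\mathfrak c$-valued function $c$ with $c|_{z=0}=0$.

As $[a,c]=0$, we have $\nabla c=dc+[a,[\beta,c]]$. Hence $\theta_N-\nabla c=[a,\beta'']$ with $\beta''=\beta'-[\beta,c]$. Therefore (6) holds for $N+1$ with
$$\eta_{N+1}=\eta_N+\lambda^{-N}c+\lambda^{-N-1}\beta'',\qquad\theta_{N+1}=-d\beta''-[\kappa,\beta''].$$

**Lemma 3.** *For every $N$, equation (6) holds with a $\mathfrak g^{\mathbb C}$-valued polynomial $\eta_N$ in $1/\lambda$ and a 1-form $\theta_N$ independent of $\lambda$, both smooth in $(s,z)$.*

To pass from formal to true solutions we need a Poincaré lemma for $\nabla$ that is uniform in $\lambda$. Here the convexity of $K$ is used.

Fix $s$ and $\lambda$ with $|\lambda|=\rho\geq1$. For a smooth map $Y:K\to\mathfrak g^{\mathbb C}$, write $\tilde Y=e^{\beta/\lambda}Ye^{-\beta/\lambda}$. By (5), the connection form of $Fe^{-\beta/\lambda}$ is
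$$\lambda a+[\beta,a]+\kappa+O(\rho^{-1})=\lambda a+B,\qquad\|B\|\le C/\rho .$$
Let $l_\alpha$ be the complex linear function of $(x,y)$ with $dl_\alpha=\alpha$. The components of $\tilde Y$ then satisfy
$$d\big(e^{\lambda l_\alpha}\tilde Y_\alpha\big)=e^{\lambda l_\alpha}\big(\widetilde{\nabla Y}-[B,\tilde Y]\big)_\alpha .$$

For each $\alpha$, including $\alpha=0$, choose a point $z_\alpha\in K$ where $\operatorname{Re}(\lambda l_\alpha)$ is minimal. Integrate along the segment from $z_\alpha$ to $z\in K$. On this segment $|e^{\lambda l_\alpha}|\le|e^{\lambda l_\alpha(z)}|$, so
$$\|\tilde Y\|\le C\Big(\sum_\alpha|\tilde Y_\alpha(z_\alpha)|+\|\nabla Y\|\Big)+\frac C\rho\|\tilde Y\|.$$
For large $\rho$ the last term can be absorbed:
$$\|Y\|\le C\Big(\sum_\alpha|\tilde Y_\alpha(z_\alpha)|+\|\nabla Y\|\Big). \tag{7}$$

By (7), the linear map $Y\mapsto\sum_\alpha\tilde Y_\alpha(z_\alpha)\in\mathfrak g^{\mathbb C}$ is injective on parallel sections. It is then bijective on them, by dimension. So from any $Y$ we can subtract a parallel section such that the sum in (7) vanishes. This proves

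**Lemma 4.** *There are $\rho_0$ and $C$ with the following property. For all $s$, all $|\lambda|\ge\rho_0$ and all smooth $Y:K\to\mathfrak g^{\mathbb C}$, some constant $\xi\in\mathfrak g^{\mathbb C}$ satisfies $\|Y-F^{-1}\xi F\|\le C\|\nabla Y\|$.*

Fix $k$, let $N=k+1$, and apply Lemma 4 to $Y=\Omega-\eta_N$ on a circle $|\lambda|=\rho\ge\rho_0$. The remainder
$$r=\Omega-\eta_N-F^{-1}\xi F$$
satisfies $\|r\|\le C\rho^{-N}$. With $C+1$ in place of $C$, the same $\xi$ works for all nearby $(s,\lambda)$. Since $r$ is affine in $\xi$, a partition of unity makes $\xi$ continuous in $(s,\lambda)$.

Differentiating $dr=\lambda^{-N}\theta_N-[\lambda a+\kappa,r]$ repeatedly gives $\|r\|_{C^k}\le C\rho^{k-N}=C/\rho$. Returning to $E=Fh^{-1}$, we find
$$E^{-1}\dot E-E^{-1}\xi E=\eta+\delta, \tag{8}$$
where $\eta=h\eta_Nh^{-1}-\dot hh^{-1}$ and $\delta=hrh^{-1}$.

The two symmetries in (2) generate a group of four real algebra automorphisms, and these fix $E$. Averaging (8) over this group makes $\xi,\eta,\delta$ twisted. We have shown

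**Lemma 5.** *For each $k$ there are a constant $C$ and a polynomial $\eta$ in $1/\lambda$, with coefficients smooth in $(s,z)$, such that the following holds. For every large $\rho$ there is a continuous twisted map $\xi:[0,1]\times\{|\lambda|=\rho\}\to\mathfrak g^{\mathbb C}$, independent of $z$, for which (8) holds with $\|\delta\|_{C^k}\le C/\rho$.*

## 5. The approximation theorem

Let $g$ and $f$ be isothermic nets on $U$, joined by a path with $f_0=g$ and $f_1=f$. Fix $K$ and $k$, and take $\rho$ large. With $\xi$ and $\eta$ from Lemma 5, solve
$$\dot\gamma=\xi\gamma,\qquad\dot\mu=-\eta\mu,\qquad\gamma_0=\mu_0=1 .$$
The maps $\mu^{\pm1}$ are entire functions of $1/\lambda$. Their $C^k$-norms are bounded uniformly for $|\lambda|\geq1$.

By (8), $m=E_s^{-1}\gamma_sE_0$ satisfies $\dot m=-(\eta+\delta)m$ and $m_0=1$. Therefore
$$(\mu^{-1}m)^{\textstyle\cdot}=-(\mu^{-1}\delta\mu)(\mu^{-1}m),$$
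and Gronwall's inequality gives $\|\mu^{-1}m-1\|_{C^k}\le C/\rho$. Conjugating by $\mu$ and setting $s=1$, we obtain
$$\|E_1^{-1}\gamma_1E_0\,\mu_1^{-1}-1\|_{C^k}\le C/\rho\qquad\text{on }|\lambda|=\rho .$$

For this fixed $\rho$, use Lemma 2 to approximate $\gamma_1$ by a product $\gamma'$ of elementary loops, chosen as in Lemma 1. The maps $E_0,E_1,\mu_1$ are fixed and smooth in $z$. So the approximation can be made so close that
$$Z:=E_1^{-1}\gamma'E_0\,\mu_1^{-1}\quad\text{satisfies}\quad\|Z-1\|_{C^k}\le 2C/\rho\quad\text{on }|\lambda|=\rho. \tag{9}$$

Let $\tilde f$ be the net in the Goursat class of $g$ with frame $\tilde E=\gamma'E_0\nu$. Then
$$W:=E_1^{-1}\tilde E=ZQ,\qquad Q:=\mu_1\nu .$$
Here $Q$ is entire in $1/\lambda$, while $W$ is entire in $\lambda$. By (3),
$$W=1+\lambda\begin{pmatrix}0&\tilde f^*-f^*\\\tilde f-f&0\end{pmatrix}+O(\lambda^2). \tag{10}$$

We have no direct bound on $\nu$, but the factorization provides one for $Q$. Let $L^2$ be the space of $\mathcal M$-valued functions on $|\lambda|=\rho$, with normalized measure. Let $\Pi$ be the orthogonal projection onto the non-positive powers of $\lambda$. Since $\Pi W=1$ and $\Pi Q=Q$,
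$$Q+\Pi\big((Z-1)Q\big)=1 .$$

By (9), the operator $X\mapsto\Pi((Z-1)X)$ on $\Pi L^2$ and its $z$-derivatives up to order $k$ have norm $O(1/\rho)$. For large $\rho$, the Neumann series shows that $Q-1$ is $O(1/\rho)$ in $C^k(K,L^2)$. The same then holds for
$$W-1=(Z-1)Q+(Q-1).$$
Taking the coefficient of $\lambda$ in (10), we conclude that $\|\tilde f-f\|_{C^k}\le C\rho^{-2}$. Since $\rho$ was arbitrary, this proves

**Theorem 1.** *Let $f,g:U\to\mathbb R^n$, $n\geq3$, be isothermic nets on a convex domain. Then $f$ is a limit, in $C^\infty$ on compact sets, of nets in the Goursat class of $g$. These nets can be obtained from $g$ by elementary steps.*

The plane $g=xe_1+ye_2$ has the frame $\exp\lambda(xa_1+ya_2)$, whose Taylor coefficients are polynomials. So Lemma 1 yields the

**Corollary.** *Every isothermic net on a convex domain is a limit of isothermic nets $\mathbb R^2\to\mathbb R^n$ whose components are rational functions of $(x,y)$.*

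Here we applied Lemma 1 with $U=\mathbb R^2$. For the annulus $\mathbb C\setminus\{0\}$ the corollary is false. The planar net $f=z^2/2$ has $df^*=-d\bar z/\bar z$, which has a period around the unit circle. By (1), $df^*$ depends continuously on $df$, and it is exact for every net defined on $\mathbb R^2$.

At a single point, approximation can be improved to exact contact. Fix $k\geq1$ and let $J$ be the set of $k$-jets at $0$ of germs of isothermic nets. A *round* consists of applying $v\mapsto v(1+bv)^{-1}$, passing to the Christoffel transform with a prescribed value at $0$, and doing both once more. A round acts on jets by formulas that are rational in the jet and in its $4n$ parameters. The identity is a round, and every elementary step changes the net by a round.

The jets reached from a germ $g$ in $j$ rounds thus form the image of a rational map on an affine space. Their Zariski closures are an increasing sequence of irreducible real varieties, which becomes constant, say equal to $V$. By Theorem 1, $J\subset V$.

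For large $j$ the rational map is a submersion onto the regular part of $V$ at some point. So the jets reached from $g$ contain a nonempty open subset of $V$, which lies in $J$. By Theorem 1 again, this subset contains the jet of a member of the Goursat class of any other germ $f$. Undoing the steps applied to $f$, we obtain the

**Corollary.** *For any two germs $f,g$ of isothermic nets and any $k$, some germ in the Goursat class of $g$ has the same $k$-jet as $f$.*

Theorem 1 also has consequences for closed surfaces. To reach them we turn to

## 6. Darboux transforms and Isothermic spheres

and begin by recalling some standard facts ([16], and [5] for general $n$). For real $t\ne0$, a *$t$-transform* of an isothermic net $f$ is a solution of the Riccati equation
$$d\hat f=t\,(\hat f-f)\,df^*\,(\hat f-f). \tag{11}$$
This equation is completely integrable, and it is invariant when a Möbius transformation is applied to both $f$ and $\hat f$.

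Its solutions, as maps into $S^n$, are $\hat f=\Theta\cdot c$ with $c=\hat f(0)\in S^n$. Here $\Theta$ takes values in the Möbius group and solves a linear system whose coefficients depend analytically on $t$ and on the 1-jet of $f$. Where $\hat f\neq f$, the transform is an isothermic net. With $S=(\hat f-f)^{-1}$,
$$dS=-t\,df^*+S\,df\,S,\qquad d\hat f^*=t^{-1}S\,df\,S. \tag{12}$$

The transform meets $f$ only if $c$ lies on the surface $z\mapsto\Theta(z)^{-1}f(z)$. Since $n\geq 3$, almost every $t$-transform is therefore an immersion everywhere. Here and below, "almost every" refers to the initial value $c$.

A *Darboux chain* on $K$ is a sequence $g_0,g_1,\dots,g_l$ in which $g_j$ is a $t_j$-transform of $g_{j-1}$, with $t_j>0$ and $g_j(z)\neq g_{j-1}(z)$ for all $z\in K$. Let $\mathcal D$ be the set of Möbius images, finite on $K$, of last members of chains that start at a given net $g$.

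The Christoffel transformation is a limit of Darboux transformations [6], [15], as follows. Let $f\in\mathcal D$ and translate $f^*$ so that it has no zero on $K$. By (12), $\Sigma=S/t$ satisfies
$$d\Sigma=-df^*+t\,\Sigma\,df\,\Sigma.$$
The solution with $\Sigma(0)=-f^*(0)$ tends to $-f^*$ in $C^\infty(K)$ as $t\to0^+$. Hence so does
$$(t\hat f)^{-1}=(tf+\Sigma^{-1})^{-1},$$
which is a Möbius image of a Darboux transform of $f$.

Thus the Christoffel transforms of members of $\mathcal D$ lie in the closure $\overline{\mathcal D}$. Möbius and Christoffel transformations are continuous, so $\overline{\mathcal D}$ contains the whole Goursat class of $g$. Theorem 1 now gives

**Theorem 2.** *Let $f,g:U\to\mathbb R^n$ be isothermic nets on a convex domain and $K\subset U$ compact. Then $f$ is a $C^\infty(K)$-limit of Möbius images of iterated Darboux transforms of $g$, with positive parameters.*

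The plane is a special isothermic surface in the sense of Burstall and Santos, and Darboux transforms of special surfaces are special [7]. So the special isothermic surfaces, of all types together, are dense as well.

To close the surfaces up, we replace the plane by a sphere in polar coordinates. Put $I=e_1^{-1}e_2$, so that $I^2=-1$, and identify $\mathbb R+\mathbb RI$ with $\mathbb C$. From now on a bar denotes conjugation in this copy of $\mathbb C$. For $\epsilon>0$ let
$$\zeta=e^{\epsilon(x+Iy)},\qquad w=e_1\zeta=\bar\zeta e_1 .$$
Then $w$ is an isothermic net, and
$$dw^*=\epsilon^{-2}w^{-1}dw\,w^{-1},\qquad w^{-1}dw=\zeta^{-1}d\zeta,\qquad dw\,w^{-1}=\bar\zeta^{-1}d\bar\zeta.$$

**Definition.** *A map $f$ has a regular end with factor $r\in\mathbb R\setminus\{0\}$ if it is a rational function of $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$, and $w^{-1}f$ extends analytically to $\zeta=0$ with value $r$.*

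In this case $f=rw+O(|w|^2)$ is an analytic immersion at $\zeta=0$.

For an integer $p\ge2$, put $t(p)=\epsilon^2p(p-1)$. The substitution $\hat w=\frac p{p-1}w+Y^{-1}$ turns equation (11) for the $t(p)$-transforms of $w$ into
$$-dY=p\,(Y\,dw\,w^{-1}+w^{-1}dw\,Y)+p(p-1)\,w^{-1}dw\,w^{-1}.$$
Its solutions are
$$Y=\zeta^{-p}\,v\,\bar\zeta^{-p}+c_p\,w^{-1},\qquad v\in\mathbb R^n,\quad c_p=-\frac{p(p-1)}{2p-1}.$$
For $v\neq0$, the function
$$w^{-1}Y^{-1}=e_1^{-1}\bar\zeta^{\,p-1}\big(v+c_p\,\zeta^{p-1}e_1^{-1}\bar\zeta^{\,p}\big)^{-1}\zeta^p$$
is analytic at $\zeta=0$ and vanishes there. So almost every $t(p)$-transform of $w$ has a regular end with factor $p/(p-1)$. These surfaces include the catenoid cousins with smooth ends of Bohle and Peters [3].

We iterate by means of Bianchi's permutability theorem. Let $f_1,f_2$ be $t_1$- and $t_2$-transforms of $f$, with $t_1\neq t_2$, and put $S_i=(f_i-f)^{-1}$. Then
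$$f_{12}=f+S^{-1},\qquad S=\frac{t_2S_1-t_1S_2}{t_2-t_1}, \tag{13}$$
is a $t_2$-transform of $f_1$. Indeed, with $\Delta=S_1-S_2$,
$$f_{12}-f_1=\frac{t_1}{t_1-t_2}\,S^{-1}\Delta S_1^{-1}=\frac{t_1}{t_1-t_2}\,S_1^{-1}\Delta S^{-1},$$
and by (12) both sides of (11) equal
$$\frac{t_1t_2}{(t_2-t_1)^2}\,S^{-1}\Delta\,df\,\Delta S^{-1}.$$
For fixed $f$ and $f_1$, the map $f_2(0)\mapsto f_{12}(0)$ is a Möbius transformation. So every $t_2$-transform of $f_1$ arises in this way, and null sets of initial values correspond. All the surfaces in our chains are analytic, so (13) holds everywhere once it holds on an open set.

Suppose now that $f$ has a regular end with factor $r$. Suppose also that $t_i=t(p_i)$, $p_1\neq p_2$, and that $f_i$ has a regular end with factor $rp_i/(p_i-1)$. Then $S_iw$ is analytic at $\zeta=0$ with value $(p_i-1)/r$. Hence $Sw$ is analytic there, with value
$$\frac1r\cdot\frac{p_2(p_2-1)(p_1-1)-p_1(p_1-1)(p_2-1)}{p_2(p_2-1)-p_1(p_1-1)}=\frac{(p_1-1)(p_2-1)}{r\,(p_1+p_2-1)}\neq0 .$$
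By (13), $f_{12}$ has a regular end with factor
$$r+\frac{r\,(p_1+p_2-1)}{(p_1-1)(p_2-1)}=r\,\frac{p_1}{p_1-1}\,\frac{p_2}{p_2-1}.$$

This is the induction step for the following statement about chains starting at $w$: the current member has a regular end, with factor $r$ say, and for each integer $p\ge2$ not yet used, almost every $t(p)$-transform of it has a regular end with factor $rp/(p-1)$.

The point $\zeta=\infty$ is treated in the same way. The inversion $v\mapsto-v^{-1}$ carries $w(x,y)$ to $w(-x,y)$, and (11) is invariant under both this inversion and $x\mapsto-x$. We can therefore run the two inductions together, each time avoiding also the null set of transforms that meet the previous member or are infinite at $z=0$. This gives

**Lemma 6.** *Let $p_1,\dots,p_l\ge2$ be distinct integers. Form successive $t(p_j)$-transforms, starting from $w$ and choosing each initial value outside a suitable null set. Then the last transform is rational in $\operatorname{Re}\zeta$ and $\operatorname{Im}\zeta$, and it extends to an analytic conformal immersion $\mathbb C\cup\{\infty\}\to S^n$.*

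Finally, let $f$ be any isothermic net on $U$. By Theorem 2 there are a Darboux chain $g_0,\dots,g_l$ on $K$, starting at the plane $g_0=xe_1+ye_2$, and a Möbius transformation $\sigma$, such that $\sigma g_l$ is as close to $f$ as we please. The last member $g_l$ depends continuously, in $C^\infty(K,S^n)$, on $g_0$, on the parameters $t_j$ and on the initial values $g_j(0)$.

As $\epsilon\to0$, the net $(w-e_1)/\epsilon$ tends to $g_0$, and it is similar to $w$. At the same time the numbers $\epsilon^2p(p-1)$ become dense in $(0,\infty)$. So we may replace $g_0$ by $(w-e_1)/\epsilon$, the $t_j$ by nearby numbers $t(p_j)$ with distinct $p_j\geq2$, and the initial values by nearby ones as in Lemma 6. This changes $\sigma g_l$ arbitrarily little on $K$, and we arrive at

**Theorem 3.** *Let $f:U\to\mathbb R^n$, $n\geq3$, be an isothermic net on a convex domain and $K\subset U$ compact. Then there are numbers $\epsilon_j>0$ and real analytic conformal immersions $\Psi_j:\mathbb C\cup\{\infty\}\to S^n$, rational in the real and imaginary parts of their argument, such that the maps $z\mapsto\Psi_j(e^{\epsilon_jz})$ are isothermic nets on $\mathbb R^2$ and converge to $f$ in $C^\infty(K)$.*

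## References

1. R. Beals, R. Coifman: *Scattering and inverse scattering for first order systems*; Comm. Pure Appl. Math. **37** (1984) 39–90
2. L. Bianchi: *Ricerche sulle superficie isoterme e sulla deformazione delle quadriche*; Ann. Mat. Pura Appl. **11** (1905) 93–157
3. C. Bohle, G. P. Peters: *Bryant surfaces with smooth ends*; arXiv:math/0411480
4. R. Bryant: *A duality theorem for Willmore surfaces*; J. Differential Geom. **20** (1984) 23–53
5. F. Burstall: *Isothermic surfaces: conformal geometry, Clifford algebras and integrable systems*; in C.-L. Terng (ed.), Integrable systems, geometry, and topology, Amer. Math. Soc. 2006; arXiv:math/0003096
6. F. Burstall, U. Hertrich-Jeromin, F. Pedit, U. Pinkall: *Curved flats and isothermic surfaces*; Math. Z. **225** (1997) 199–209
7. F. Burstall, S. Santos: *Special isothermic surfaces of type d*; arXiv:1006.3175
8. J. Cieśliński, P. Goldstein, A. Sym: *Isothermic surfaces in $E^3$ as soliton surfaces*; Phys. Lett. A **205** (1995) 37–43
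9. G. Darboux: *Sur les surfaces isothermiques*; Ann. Sci. École Norm. Sup. **16** (1899) 491–508
10. V. Drinfeld, V. Sokolov: *Lie algebras and equations of Korteweg–de Vries type*; J. Soviet Math. **30** (1985) 1975–2036
11. D. Ferus, F. Pedit: *Curved flats in symmetric spaces*; Manuscripta Math. **91** (1996) 445–454
12. E. Ganzha: *On completeness of the Moutard transformations*, and *On completeness of the Ribaucour transformations for triply orthogonal curvilinear coordinate systems in $\mathbb R^3$*; preprints (1996)
13. R. Geroch: *A method for generating new solutions of Einstein's equation II*; J. Math. Phys. **13** (1972) 394–404
14. I. Hauser, F. Ernst: *Proof of a Geroch conjecture*; J. Math. Phys. **22** (1981) 1051–1063
15. U. Hertrich-Jeromin: *Supplement on curved flats in the space of point pairs and isothermic surfaces: a quaternionic calculus*; Doc. Math. **2** (1997) 335–350
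16. U. Hertrich-Jeromin, F. Pedit: *Remarks on the Darboux transform of isothermic surfaces*; Doc. Math. **2** (1997) 313–333
17. A. Pressley, G. Segal: *Loop groups*; Oxford Univ. Press, Oxford 1986
18. W. Schief: *Isothermic surfaces in spaces of arbitrary dimension*; Stud. Appl. Math. **106** (2001) 85–137
19. S. Takeshita, M. Yasumoto: *Iterated minimal Darboux transformations*; arXiv:2611.06086
20. C.-L. Terng, K. Uhlenbeck: *Bäcklund transformations and loop group actions*; Comm. Pure Appl. Math. **53** (2000) 1–75
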